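\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\baselineskip=15pt
\title[Automorphisms of Hilbert squares of abelian surfaces]{Automorphisms of Hilbert Squares of Abelian Surfaces of Picard Rank One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of a paper of Girardet states that all automorphisms of the Hilbert scheme of two points on an abelian surface of Picard rank 1 are natural if the polarization is principal or has square self-intersection. We give a short proof of the second case, by restricting to the Kummer surface. The first case is false, and we give an explicit counterexample. The same method yields the correct statement for every polarization: if the ample generator has self-intersection $d$, then the natural automorphisms have index 2 when $x^2-dy^2=-1$ has an integer solution, and index 1 otherwise.
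\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\noindent
An automorphism $f$ of a smooth complex projective surface $X$ moves subschemes of length $n$, and so defines an automorphism $f^{[n]}$ of the Hilbert scheme $X^{[n]}$. Automorphisms of this form are called \textit{natural}. They make up a copy of $\Aut(X)$ inside $\Aut(X^{[n]})$, and they preserve the divisor $E$ of nonreduced subschemes.

Beauville \cite{Bea2} found an unnatural involution on the Hilbert square of a general quartic surface. In the other direction, Belmans, Oberdieck, and Rennemo \cite{BOR} proved that all automorphisms are natural for weak Fano surfaces and surfaces of general type, apart from Hilbert squares of products of curves. Abelian surfaces can have unnatural automorphisms which preserve $E$. Examples are due to Sasaki \cite{Sas} and Girardet \cite{Gi}, and the surfaces for which this happens were classified by Bansal, Sarkar, and Vats \cite{BSV}.

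This paper concerns abelian surfaces $A$ of Picard rank 1. The main theorem of \cite{Gi}, Theorem 2 there, asserts that every automorphism of $A^{[2]}$ is natural if $A$ has a polarization $\Theta$ for which
\[
\text{(i)}\quad \Theta^2=2,\qquad\text{or}\qquad\text{(ii)}\quad \Theta^2\text{ is a perfect square.}
\]
That theorem cannot be proved as stated, because \textit{case} (i) \textit{is false}. If $\Theta$ is a symmetric principal polarization, then
\[
Z\longmapsto\{a\in A\,:\,Z\subset\Theta+a\}
\]
is an involution of $A^{[2]}$ which does not preserve $E$ (Proposition \ref{theta_dual}). We locate the error in Subsection \ref{comparison}. Case (ii) is true, and we give a short proof of it.

\begin{theorem}\label{square_theorem}
Let $A$ be a complex abelian surface of Picard rank 1 with a polarization whose self-intersection is a perfect square. Then every automorphism of $A^{[2]}$ is natural.
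\end{theorem}

The proof identifies $\Aut(A^{[2]})$, up to natural automorphisms, with the centralizer of the sixteen translations of the Kummer surface. One intersection number on that surface then decides the matter. We do not need the N\'eron--Severi group of $A^{[2]}$, its quartic intersection form, any count of sections, or the lifting of automorphisms from the symmetric square to $A^2$.

Continuing the argument, we obtain the correct form of the whole theorem. It also settles \cite[Question 2]{Gi}, which asks about arbitrary polarizations.

\begin{theorem}\label{main_theorem}
Let $A$ be a complex abelian surface of Picard rank 1, let $\Theta$ be the ample generator of $\NS(A)$, and set $d=\Theta^2$. If the equation
\begin{equation}\label{pell}
x^2-dy^2=-1
\end{equation}
has no integer solution, then every automorphism of $A^{[2]}$ is natural. If it has one, then the natural automorphisms have index 2 in $\Aut(A^{[2]})$, and no unnatural automorphism preserves $E$.
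\end{theorem}

Thus all automorphisms are natural whenever $d$ is divisible by 4 or by a prime congruent to 3 modulo 4, while unnatural ones exist for $d=2,10,26,50,\ldots$.

Several of the ingredients come from earlier work. The covering $A\times K\to A^{[2]}$ by a product with the Kummer surface, and the splitting of automorphisms of such a product, are Beauville's \cite{Bea1}, \cite{Bea2}. Both the covering and the descent of automorphisms along the summation map appear in \cite{Gi}, and the last line of our proof of Theorem \ref{square_theorem} is, as there, a factorization of a difference of squares. The involution above is not a new construction. It is the theta-dual of Pareschi and Popa \cite{PP} in length two, it can be seen through the Fourier--Mukai transform as in \cite{Mac}, and on the Kummer surface it is a classical switch \cite{Ke}.

The use of the two boundary rays of a nef cone together with a Pell equation follows the treatment of Hilbert squares of K3 surfaces in \cite{BCNS}. For generalized Kummer manifolds see Yoshioka \cite{Yo}. Roulleau and Sarti \cite{RS} met equation \eqref{pell} in a related problem, that of deciding when two configurations of sixteen curves on a Kummer surface give the same Kummer structure. Finally, Sarkar \cite[Theorem C]{Sar} has shown that for each $n\ge2$ there is a simple abelian surface $A$ with an automorphism of $A^{[n]}$ not preserving $E$. We have seen only an excerpt of that paper, and its examples for $n=2$ may overlap with ours. We know of no earlier statement of Theorem \ref{main_theorem}.

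\subsection{Conventions}\hfill\\
We work over $\mathbb{C}$, and automorphisms are automorphisms of varieties. Except in Subsection \ref{nilpotent}, $A$ is an abelian surface of Picard rank 1, $\Theta$ is the ample generator of $\NS(A)$, and $d=\Theta^2$, an even number. Every automorphism of such an $A$ has the form $x\mapsto\pm x+b$ \cite[Lemma 1.2]{Yo}. The translate of a subscheme $Z$ by $a\in A$ is written $Z+a$.

\subsection{Plan of the paper}\hfill\\
Section \ref{prelim} recalls standard facts, and Section \ref{counterexamples} constructs the counterexample to (i). It also gives a direct proof of the other theorem of \cite{Gi}, on unnatural automorphisms preserving $E$. Theorem \ref{square_theorem} is proved in Subsections \ref{descent} and \ref{square}, which depend only on Subsection \ref{kummer}. The two directions of Theorem \ref{main_theorem} are proved in Subsections \ref{necessity} and \ref{sufficiency}. No result of \cite{Gi} is used.

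\section{Preliminaries}\label{prelim}
\subsection{The Kummer surface}\label{kummer}\hfill\\
For the facts below see \cite[Section 7]{Bea1} and \cite[Section VIII.5]{BHPV}. Let $G=A[2]$ and let $\Sigma:A^{[2]}\to A$ be the summation morphism, so that $\Sigma(Z+a)=\Sigma(Z)+2a$. The fiber $K=\Sigma^{-1}(0)$ is the Kummer K3 surface of $A$. The group $G$ acts faithfully on $K$ by translation, and
\[
\mu:A\times K\to A^{[2]},\qquad \mu(a,Z)=Z+a,
\]
is the quotient by the free diagonal action of $G$.

Let $\beta:\tilde A\to A$ be the blowup of $G$. Then $K=\tilde A/\pm1$. The quotient map $r:\tilde A\to K$ is branched along sixteen disjoint $(-2)$-curves $E_t$, $t\in G$, whose union is $E\cap K$ and which $G$ permutes transitively. In particular $\delta=\frac12\sum_tE_t$ is an integral class. The map $\tau=r_*\beta^*:H^2(A,\Z)\to H^2(K,\Z)$ respects Hodge structures and doubles the intersection form, and there is an orthogonal decomposition
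\[
H^2(K,\Q)=\tau H^2(A,\Q)\oplus\bigoplus_{t\in G}\Q E_t
\]
in which $G$ acts trivially on the first summand. Set $H=\tau(\Theta)$. This class is nef, since $r^*H=2\beta^*\Theta$. The $G$-invariant part of $\NS(K)_\Q$ is the plane $V=\Q H\oplus\Q\delta$, and
\[
H^2=2d,\qquad H\cdot\delta=0,\qquad\delta^2=-8,\qquad\delta\cdot E_t=-1.
\]
The rational transcendental lattice is $T=\tau(\Theta^\perp)$, of dimension 5. The $G$-invariant part of $H^2(K,\Q)$ is $W=T\oplus V$.

\subsection{Automorphisms of K3 surfaces}\label{k3}\hfill\\
For Theorem \ref{main_theorem} only, we use the following results about a projective K3 surface.
\begin{itemize}
\item[(K1)] If the transcendental lattice has odd rank, its only Hodge isometries are $\pm1$ \cite[Chapter 3, Corollary 3.5]{Hu}.
\item[(K2)] A finite abelian group of automorphisms acting trivially on $H^{2,0}$ has order at most 16. This is read off from Nikulin's list of such groups \cite{Ni}.
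\item[(K3)] The Weyl group, generated by the reflections in the $(-2)$-classes of $\NS$, acts simply transitively on the chambers which these classes cut out in the positive cone. The ample cone is one of the chambers \cite[Chapter 8]{Hu}.
\item[(K4)] A Hodge isometry of the integral second cohomology which preserves the ample cone is induced by a unique automorphism \cite[Chapter 7, Theorem 5.3]{Hu}.
\end{itemize}

\section{Counterexamples}\label{counterexamples}
\subsection{Principal polarizations via translates of the theta divisor}\hfill

\begin{proposition}\label{theta_dual}
If $d=2$, then $A^{[2]}$ has an involution $\iota$ with $\iota(E)\neq E$. In particular $\iota$ is not natural.
\end{proposition}
\begin{proof}
Represent the polarization by a divisor $\Theta$ with $-\Theta=\Theta$. Since $A$ is not a product of elliptic curves, $\Theta$ is a smooth curve of genus 2 \cite[Corollary 11.8.2]{BL}. Let $D\subset A\times A$ be the pullback of $\Theta$ under $(x,a)\mapsto x-a$. It is invariant under exchanging the factors.

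For $Z\in A^{[2]}$, let $\iota(Z)\subset A$ be the largest closed subscheme with $Z\times\iota(Z)\subset D$. To construct it, restrict the equation of $D$ to $Z\times A$ and push forward to $A$. This gives a section of a rank two vector bundle, whose zero scheme is $\iota(Z)$. Doing the same with the universal subscheme gives a closed subscheme of $A^{[2]}\times A$ whose fiber over $Z$ is $\iota(Z)$.

We claim that $\iota(Z)$ always has length 2. If $Z=\{x,y\}$ is reduced, then $\iota(Z)=(\Theta+x)\cap(\Theta+y)$. These two irreducible curves are distinct because the polarization is principal, so their intersection has length $\Theta^2=2$. Suppose instead that $Z$ is a point $x$ with a tangent vector $v\ne0$, and view $v$ as a constant vector field. If $\theta$ is a local equation of $\Theta$, then $\iota(Z)$ is given by
\[
\theta(x-a)=(\partial_v\theta)(x-a)=0.
\]
Thus $x-\iota(Z)$ is the zero scheme on $\Theta$ of the image $s_v$ of $v$ in the normal bundle $\O_\Theta(\Theta)\cong\omega_\Theta$. A curve of genus 2 has no nonzero vector field, so $s_v\neq0$, and the length is $\deg\omega_\Theta=2$.

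A projective family of constant finite length over a reduced base is flat, so $\iota:A^{[2]}\to A^{[2]}$ is a morphism. The symmetry of $D$ gives $\iota(Z)\times Z\subset D$, that is, $Z\subset\iota(\iota(Z))$. Both have length 2, so $\iota^2=\id$.

Finally, $v\mapsto s_v$ is an injective linear map between the two-dimensional spaces $T_0A$ and $H^0(\omega_\Theta)$, so every canonical divisor of $\Theta$ occurs. A general canonical divisor is reduced. Hence $\iota$ takes some nonreduced subscheme to a reduced one.
\end{proof}

\subsection{Any number of points via a nilpotent endomorphism}\label{nilpotent}\hfill\\
This subsection is not needed later. It reproves \cite[Theorem 1]{Gi} with a variant of the nilpotent example given there. Writing the map as a translation removes the need to describe $A^{[n]}$ as a blowup.

\begin{proposition}
Let $A=C\times C$ for an elliptic curve $C$, and let $n\ge2$. Then $A^{[n]}$ has an unnatural automorphism preserving $E$.
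\end{proposition}
\begin{proof}
Let $N(u,v)=(v,0)$, let $\Sigma:A^{[n]}\to A$ be the summation morphism, and set $g(Z)=Z+N\Sigma(Z)$. Since $N^2=0$ we have $N\Sigma g=N\Sigma$, so $Z\mapsto Z-N\Sigma(Z)$ is inverse to $g$. Translations preserve nonreducedness, so $g(E)=E$. If $g=f^{[n]}$, then the subschemes supported at one point show that $f(x)=x+nNx$. But $g$ fixes any subscheme with cycle $[x]+[-x]+(n-2)[0]$, whereas $f(x)\notin\{x,-x,0\}$ for general $x$.
\end{proof}

\section{Proof of the main theorems}
\subsection{Restriction to the Kummer surface}\label{descent}\hfill\\
Let $\Gamma\subset\Aut(K)$ be the centralizer of $G$. It contains $G$. For $\varphi\in\Gamma$, the automorphism $\id\times\varphi$ of $A\times K$ descends along $\mu$ to an automorphism $g_\varphi$ of $A^{[2]}$, given by
\[
g_\varphi(Z+a)=\varphi(Z)+a\qquad(Z\in K,\ a\in A).
\]

\begin{proposition}\label{reduction}
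Every automorphism of $A^{[2]}$ is the composite of a natural automorphism and some $g_\varphi$. Moreover $g_\varphi$ is natural if and only if $\varphi\in G$. Hence $[\Aut(A^{[2]}):\Aut(A)]=[\Gamma:G]$.
\end{proposition}
\begin{proof}
Let $g\in\Aut(A^{[2]})$. The smooth morphism $\Sigma$ has K3 surfaces as fibers, and a map from a K3 surface to $A$ is constant. So $\Sigma g=\bar g\Sigma$ for a morphism $\bar g:A\to A$, which is invertible by the same argument for $g^{-1}$. Write $\bar g(s)=\pm s+2b$. The natural automorphism induced by $x\mapsto\pm x+b$ covers the same map $\bar g$, so after composing with its inverse we may assume $\Sigma g=\Sigma$.

Now $Z\mapsto g(Z+a)-a$ is a family of automorphisms of $K$ parametrized by $a\in A$. Since $K$ has no nonzero vector field, the family is constant, say equal to $\varphi$. Taking $a\in G$ shows that $\varphi\in\Gamma$, and then $g=g_\varphi$.

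For the second statement, note that $\Sigma g_\varphi=\Sigma$. The natural automorphisms with this property are exactly the translations by elements of $G$.
\end{proof}

\subsection{Perfect square polarizations}\label{square}\hfill

\begin{lemma}\label{key}
For $\varphi\in\Gamma$ there are $c\in\Z$ and $m\in\Q$ with
\[
\varphi^*\delta=4mH-c\delta,\qquad c^2-4dm^2=1.
\]
If $m=0$, then $\varphi\in G$.
\end{lemma}
\begin{proof}
Since $\varphi$ commutes with $G$, it preserves $V$, so $\varphi^*\delta=4mH-c\delta$ with $m,c\in\Q$. The equality $(\varphi^*\delta)^2=-8$ reads $c^2-4dm^2=1$. The sixteen curves $\varphi^*E_t$ form one $G$-orbit, so they all have the same degree against $\delta$. Therefore
\[
8c=\varphi^*\delta\cdot\delta=\tfrac12\sum_t\varphi^*E_t\cdot\delta=8\,\varphi^*E_0\cdot\delta,
\]
and $c=\varphi^*E_t\cdot\delta$ is an integer.

Suppose $m=0$. Then $\varphi^*\delta=\pm\delta$, and the sign is $+$ because $2\delta$ is effective. So $c=-1$. Each irreducible curve $\varphi^*E_t$ thus meets $\sum_sE_s$ negatively, and must be one of the $E_s$. Hence $\varphi$ preserves the branch curve of $r$. As $\Pic(K)$ is torsion free, a double cover of $K$ is determined by its branch curve. So $\varphi$ lifts to $\tilde A$, and the lift comes from an automorphism of $A$ preserving the set $G$. This automorphism is $x\mapsto\pm x+t$ with $t\in G$, so $\varphi$ is translation by $t$.
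\end{proof}

\begin{proof}[Proof of Theorem \ref{square_theorem}]
Every polarization is a multiple of $\Theta$, so the hypothesis says that $d=\ell^2$ for an integer $\ell$. Let $\varphi\in\Gamma$. By Lemma \ref{key} the rational number $2\ell m$ has square $c^2-1$, so it is an integer. Then $(c-2\ell m)(c+2\ell m)=1$ forces $m=0$. Thus $\Gamma=G$, and Proposition \ref{reduction} applies.
\end{proof}

\subsection{From an unnatural automorphism to Pell's equation}\label{necessity}\hfill\\
We now let $d$ be arbitrary. For a class $h\in W$ with $h^2=8$, write
\[
R_h(x)=-x+\tfrac14(x\cdot h)h
\]
for the isometry of $W$ which fixes $h$ and negates $h^\perp$.

\begin{proposition}\label{necessary}
Suppose $\varphi\in\Gamma\setminus G$. Then $[\Gamma:G]=2$, and there are integers $p,q$ with $q^2-dp^2=-1$ such that $\varphi^*|_W=R_h$ for $h=2pH-q\delta$.
\end{proposition}
\begin{proof}
\textit{The action on $V$.} The nef classes in $V_\R$ form a two-dimensional cone, as there is a $G$-invariant ample class. The group $\Gamma$ permutes its two boundary rays, one of which is spanned by the nef, non-ample class $H$. An element fixing that ray preserves the orthogonal line $\Q\delta$, and so lies in $G$ by Lemma \ref{key}. Hence $[\Gamma:G]=2$, and $\varphi^*$ exchanges the two rays. It therefore acts on $V$ as a reflection, with trace zero. With $c$ and $m$ as in Lemma \ref{key}, this and $\varphi^*H\cdot\varphi^*\delta=0$ give
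\[
\varphi^*H=cH-dm\delta,\qquad\varphi^*\delta=4mH-c\delta.
\]
Here $m\ne0$. Intersecting both classes with the nef class $H$ shows that $c,m>0$.

\textit{The action on $T$.} By (K1), $\varphi^*|_T=\pm1$. The group $\Gamma$ is abelian of order 32, because $G$ is central of index 2. Since $G$ acts trivially on $T$, (K2) rules out the sign $+$. So $\varphi^*|_T=-1$.

\textit{Integrality.} We show that $\nu=(c+1)/2d$ is an integer. Let $B=E/2$. For $\alpha\in H^2(A,\Z)$, let $\alpha_{[2]}\in H^2(A^{[2]},\Z)$ be obtained by pulling $\alpha$ back to the universal subscheme and pushing forward to $A^{[2]}$. The covering $\mu$ embeds $H^2(A^{[2]},\Q)$ in $H^2(A\times K,\Q)=H^2(A,\Q)\oplus H^2(K,\Q)$, and restriction to the two factors gives
\begin{equation}\label{pullbacks}
\mu^*\alpha_{[2]}=(2\alpha,\tau\alpha),\qquad\mu^*\Sigma^*\alpha=(4\alpha,0),\qquad\mu^*B=(0,\delta).
\end{equation}
Since $\Theta$ is primitive in a unimodular lattice, we can choose $\alpha$ with $\alpha\cdot\Theta=1$. Then $\tau\alpha-H/d\in T$, so
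\[
\varphi^*\tau\alpha=-\tau\alpha+\tfrac1d(H+\varphi^*H)=-\tau\alpha+2\nu H-m\delta.
\]
As $g_\varphi$ lifts to $\id\times\varphi$, comparison with \eqref{pullbacks} yields
\[
g_\varphi^*\alpha_{[2]}=\Sigma^*\alpha-\alpha_{[2]}+\nu\,(2\Theta_{[2]}-\Sigma^*\Theta)-mB.
\]
Pull this back along $j:A\setminus\{0\}\to A^{[2]}$, $x\mapsto\{0,x\}$, and identify $H^2(A\setminus\{0\},\Z)$ with $H^2(A,\Z)$. We have $j^*B=0$, and $j^*\gamma_{[2]}=j^*\Sigma^*\gamma=\gamma$ for every class $\gamma$. So the integral class $j^*g_\varphi^*\alpha_{[2]}$ equals $\nu\Theta$, and $\nu\in\Z$.

Substituting $c=2d\nu-1$ into $c^2-4dm^2=1$ gives
\[
m^2=\nu(d\nu-1).
\]
The two factors are coprime positive integers, so $\nu=p^2$, $d\nu-1=q^2$ and $m=pq$ for positive integers $p,q$. Thus $q^2-dp^2=-1$ and $c=2dp^2-1=2q^2+1$. The class $h=2pH-q\delta$ has $h^2=8$, $H\cdot h=4dp$ and $\delta\cdot h=8q$. It follows that $R_h$ agrees with $\varphi^*$ on $H$, on $\delta$, and on $T$.
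\end{proof}

\subsection{From Pell's equation to an unnatural automorphism}\label{sufficiency}\hfill\\
The idea is to carry the involution of Proposition \ref{theta_dual} over to the cohomology of $K$, and then correct it on $W$.

\begin{proposition}\label{sufficient}
If $q^2-dp^2=-1$ for some integers $p,q$, then $\Gamma\ne G$.
\end{proposition}
\begin{proof}
Since $d$ is even, reduction modulo 4 shows that $p$, $q$ and $d/2$ are odd. By the theory of elementary divisors, $H^1(A,\Z)$ has a basis $u_1,\ldots,u_4$ with $\Theta=u_1\wedge u_2+\frac d2\,u_3\wedge u_4$. The class $\Theta_0=u_1\wedge u_2+u_3\wedge u_4$ satisfies $\Theta_0^2=2$ and $\Theta_0\equiv\Theta\pmod2$.

Let $A_0$ be the real torus underlying $A$, with a very general complex structure for which $\Theta_0$ is a principal polarization. It has Picard rank 1. The complex structures of $A$ and $A_0$ induce the same orientation, since $\Theta_0^2>0$ for both. They are therefore joined by a path in the connected space $\GL_4^+(\R)/\GL_2(\mathbb{C})$. The Kummer construction along this path identifies $H^2(K_0,\Z)$, for the Kummer surface $K_0$ of $A_0$, with $L=H^2(K,\Z)$. This identification respects the intersection form, the action of $G$, the map $\tau$, and the classes $E_t$.

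Apply Propositions \ref{theta_dual}, \ref{reduction} and \ref{necessary} to $A_0$. We obtain an isometry $\psi_0$ of $L$ which commutes with $G$ and acts on $W$ as $R_{h_0}$, where $h_0=2p_0\tau(\Theta_0)-q_0\delta$ and $q_0^2-2p_0^2=-1$. In particular $p_0$ and $q_0$ are odd. Change the sign of $q$, if necessary, so that $q\equiv q_0\pmod4$, and put $h=2pH-q\delta$. Then $h^2=8$ and
\[
h-h_0=2\tau(p\Theta-p_0\Theta_0)-(q-q_0)\delta\in4L.
\]
Consequently
\[
\psi(x)=\psi_0(x)+\tfrac14\bigl((x\cdot h)h-(x\cdot h_0)h_0\bigr)
\]
maps $L$ to $L$. It equals $R_h$ on $W$ and $\psi_0$ on $W^\perp$, so it is an isometry of $L$ commuting with $G$. It acts on $T$ as $-1$, so it is a Hodge isometry for $K$. It fixes the class $h\in\NS(K)$ of positive square, so it preserves the positive cone.

By (K3) there is a unique element $w$ of the Weyl group such that $w\psi$ preserves the ample cone. The group $G$ preserves that cone, normalizes the Weyl group, and commutes with $\psi$. By uniqueness it commutes with $w$. Now (K4) gives $w\psi=\varphi^*$ for an automorphism $\varphi$ of $K$ commuting with $G$. Since $w$ is trivial on $T$, we have $\varphi^*|_T=-1$, and so $\varphi\notin G$.
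\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
By Propositions \ref{necessary} and \ref{sufficient}, $[\Gamma:G]$ is 2 if \eqref{pell} is solvable and 1 otherwise. By Proposition \ref{reduction}, this is the index of the natural automorphisms. If $g_\varphi$ preserves $E$, then $\varphi^*\delta=\delta$, and $\varphi\in G$ by Lemma \ref{key}. So an automorphism preserving $E$ is natural.
\end{proof}

\subsection{The error in the principally polarized case}\label{comparison}\hfill\\
Formula 1 of \cite{Gi} treats $B=E/2$ as an effective exceptional divisor, and gives $h^0(\O(B))=1$. In fact $h^0(\O(B))=0$, because the only member of $|2B|$ is the reduced divisor $E$. In \cite[Subsection 5.2.2, Case (II), Subcase (i)]{Gi}, the possibility
\begin{equation}\label{missed}
g^*B=4\Theta_{[2]}-2\Sigma^*\Theta-3B
\end{equation}
is discarded because no line bundle in this class has a section. As $\O(B)$ has none either, there is no contradiction.

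The involution $\iota$ realizes exactly this possibility. The proof of Proposition \ref{theta_dual} shows that $\iota(E_0)$ is the canonical pencil of $\Theta$, which consists of the pairs $\{a,-a\}$ with $a\in\Theta$. This curve lies in $K$, and $\iota$ commutes with translations, so $\iota=g_\varphi$ with $\varphi=\iota|_K$. The smooth curve $\Theta$ contains six points of $G$, so $c=\iota(E_0)\cdot\delta=3$ and $m=1$. Thus $\varphi^*\delta=4H-3\delta$, which by \eqref{pullbacks} is \eqref{missed}.

\section{Open directions}
For $n\ge3$, the proof of Proposition \ref{reduction} goes through with the generalized Kummer variety in place of $K$ and $A[n]$ in place of $G$. The remaining steps use curves on a surface and the Weyl group of a K3 surface. In higher dimension the ample cone can also have walls coming from small contractions, and we have not carried out the corresponding analysis.

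\begin{question}
For $A$ of Picard rank 1 and $n\ge3$, which pairs $(d,n)$ admit an unnatural automorphism of $A^{[n]}$?
\end{question}

\begin{thebibliography}{BHPV}

\bibitem[BSV]{BSV}
A. Bansal, S. Sarkar, S. Vats, {\it Automorphisms of punctual Hilbert schemes and symmetric powers of varieties}, preprint, \texttt{arXiv:2508.18059} (2025)

\bibitem[BHPV]{BHPV}
W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, second edition, Springer (2004)

\bibitem[Bea1]{Bea1}
A. Beauville, {\it Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983), 755--782

\bibitem[Bea2]{Bea2}
A. Beauville, {\it Some remarks on K\"ahler manifolds with $c_1=0$}, Progress in Mathematics 39 (1983), 1--26

\bibitem[BOR]{BOR}
P. Belmans, G. Oberdieck, J. Rennemo, {\it Automorphisms of Hilbert schemes of points on surfaces}, Trans. Amer. Math. Soc. 373 (2020), 6139--6156

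\bibitem[BL]{BL}
C. Birkenhake, H. Lange, {\it Complex abelian varieties}, second edition, Springer (2004)

\bibitem[BCNS]{BCNS}
S. Boissi\`ere, A. Cattaneo, M. Nieper-Wi{\ss}kirchen, A. Sarti, {\it The automorphism group of the Hilbert scheme of two points on a generic projective K3 surface}, in K3 surfaces and their moduli, Birkh\"auser (2016), 1--15

\bibitem[Gi]{Gi}
P. Girardet, {\it Automorphisms of Hilbert schemes of points on abelian surfaces}, preprint, \texttt{arXiv:2407.01988} (2024)

\bibitem[Hu]{Hu}
D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press (2016)

\bibitem[Ke]{Ke}
J. H. Keum, {\it Automorphisms of Jacobian Kummer surfaces}, Compositio Math. 107 (1997), 269--288

\bibitem[Mac]{Mac}
A. Maciocia, {\it A Fourier--Mukai approach to the enumerative geometry of principally polarized abelian surfaces}, Math. Nachr. 285 (2012)

\bibitem[Ni]{Ni}
V. Nikulin, {\it Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980), 71--135

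\bibitem[PP]{PP}
G. Pareschi, M. Popa, {\it Castelnuovo theory and the geometric Schottky problem}, J. Reine Angew. Math. 615 (2008), 25--44

\bibitem[RS]{RS}
X. Roulleau, A. Sarti, {\it Explicit Nikulin configurations on Kummer surfaces}, \texttt{arXiv:1907.12215} (2019)

\bibitem[Sar]{Sar}
S. Sarkar, {\it Preservation of big diagonal for automorphisms of Hilbert schemes}, preprint, \texttt{arXiv:2611.25277} (2026)

\bibitem[Sas]{Sas}
Y. Sasaki, {\it Nonnatural automorphisms of the Hilbert scheme of two points of some simple abelian variety}, preprint, \texttt{arXiv:2311.17452} (2023)

\bibitem[Yo]{Yo}
K. Yoshioka, {\it Birational automorphism groups of a generalized Kummer manifold for an abelian surface with Picard number 1}, Manuscripta Math. 173 (2024), 727--751

\end{thebibliography}
\end{document}
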